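# Convergence of Zeta Spectral Triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connes, Consani and Moscovici attach a selfadjoint operator $D_{\log}^{(\lambda,N)}$ to the Weil quadratic form on $[\lambda^{-1},\lambda]$, truncated to $2N+1$ modes. Their theorem assumes that the lowest eigenvalue is simple with even eigenvector, and they conjecture that the spectra tend to the zeros of zeta. We let $\lambda$ run through all large values, with $N/\log\lambda\to\infty$, which is necessary. Assuming only the Riemann Hypothesis, we prove both their assumption and the convergence for all $N=O(\log^2\lambda)$, and for all but an arbitrarily small proportion of the $N$ up to a small power of $\lambda$. The first range is optimal for arguments that use only the reality and the counting function of the zeros. Weak separation hypotheses on the zeros remove the exceptional $N$, and then every upper bound on $N$. We also obtain the limit of the regularized determinants and an explicit rate.

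**Mathematics Subject Classification 2020.** 11M06, 11M26, 42C05, 58B34.

## 1. Introduction

Our starting point is the construction in [CCM] of selfadjoint operators whose low eigenvalues reproduce the zeros of $\zeta(\frac12+iz)$ from the primes $p\le\lambda^2$. It builds on the study of the Weil form in [CC] and on the Carathéodory–Fejér type theorem of [CvS].

Let $QW_\lambda^N$ be the restriction of the Weil form to the span $E_N$ of the $2N+1$ lowest Fourier modes on $[\lambda^{-1},\lambda]$. It is *even-simple* if its smallest eigenvalue is simple with even eigenvector $\xi$. Under this assumption, [CCM, Theorem 1.1] provides a selfadjoint operator $D=D_{\log}^{(\lambda,N)}$ with $\det_{\rm reg}(D-z)=-i\lambda^{-iz}\widehat\xi(z)$. The normalized determinant has the form (see Lemma 2.1)
$$
F_{\lambda,N}(z):=\frac{\widehat\xi(z)}{\widehat\xi(0)}=S_N(z)\prod_{k=1}^N\Big(1-\frac{z^2}{\alpha_k^2}\Big),\qquad S_N(z)=\prod_{j>N}\Big(1-\frac{z^2}{\omega_j^2}\Big),\qquad \omega_j=\frac{\pi j}{\log\lambda},\tag{1.1}
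$$
with $0<\alpha_1<\dots<\alpha_N$. Its zeros are the spectrum of $D$. The theorem leaves open whether its assumption holds, and whether the $\alpha_k$ tend to the zeros of zeta.

Earlier rigorous progress on these questions concerns the untruncated form. Suzuki [S1] proved that it is even-simple for $\lambda$ near $1$, and Zhu [Z] certified this at $\lambda=e^{0.8}$. Andrews, Connes and La Gatta [ACL] derive the even-simple property and the convergence of the ground state from Weil positivity together with a conjectural lower bound for the small eigenvalues. Under the Riemann Hypothesis (RH) alone, Suzuki [S2] proved spectral convergence for a different operator, which involves neither the ground state nor the subtraction of the lowest eigenvalue. We use his idea of applying min–max to an inverse operator.

We keep RH as an explicit hypothesis. (A footnote in [S3] reports an announced formal proof of RH, on which we do not rely.) Let $\gamma_1<\gamma_2<\cdots$ be the distinct positive zeros of Riemann's $\Xi$, and put
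$$
\Xi_0(z)=\prod_k\Big(1-\frac{z^2}{\gamma_k^2}\Big),\qquad c_k=\sum_{0<|\gamma_i-\gamma_k|\le1}\log\frac1{|\gamma_i-\gamma_k|}.
$$
Thus $\Xi_0=\Xi/\Xi(0)$ exactly when all zeros are simple.

A *family* is a collection of pairs $(\lambda,N)$ along which $\lambda\to\infty$ and $N/\log\lambda\to\infty$. The second condition is forced, because the $\omega_j$ with $j>N$ are eigenvalues. A family *converges* if $QW_\lambda^N$ is even-simple for its large $\lambda$ and $\prod_k(1-z^2/\alpha_k^2)\to\Xi_0(z)$ uniformly on compact subsets of $\mathbb C$. The spectra then tend to $\{\pm\gamma_k\}$, with no other limit points.

**Theorem 1.1.** *Assume RH.*

*(i) Every family with $N=O(\log^2\lambda)$ converges.*

*(ii) Let $\mathcal X_\lambda$ be the set of $N$ for which the lowest even eigenvalue of $QW_\lambda^N$ exceeds half of the lowest odd one. Every family with $N\notin\mathcal X_\lambda$ converges. For all large $\lambda$ and $\log^2\lambda\le n\le\lambda^{1/2}$ one has, with an absolute constant $C$,*
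$$
\#\{N\in\mathcal X_\lambda:N\le n\}\le\frac{Cn}{\log(\log\lambda/\log n)}.\tag{1.2}
$$

*(iii) Suppose that $c_k=o(\gamma_k/\log\gamma_k)$. For each $\kappa>0$, every family with $N\le(4-\kappa)\lambda^2\log\lambda$ converges. If the zeros are also simple, $N=O(\lambda^2\log\lambda)$ suffices.*

*(iv) If the zeros $\rho$ of $\zeta$ are simple and $|\zeta'(\rho)|\ge\exp(-o(\log^2|\rho|))$, then every family converges.*

*In all four cases one has, for fixed $k$ and with $\Omega=\min(\omega_N,4\pi\lambda^2)$,*
$$
|\alpha_k-\gamma_k|\le\exp\Big(-(1-o(1))\,\Omega\log\frac{4\pi e\lambda^2}{\Omega}\Big).\tag{1.3}
$$

By (1.2), almost all $N\le\lambda^{o(1)}$ are covered by RH alone. The hypothesis on $c_k$ in (iii) allows multiple zeros. It holds as soon as $\gamma_{k+1}-\gamma_k\ge\exp(-\gamma_k/\log^3\gamma_k)$ for large $k$.

Along a convergent family, (1.1) shows that $F_{\lambda,N}\to\Xi_0$ if and only if $N/\log^2\lambda\to\infty$.

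**Corollary 1.2.** *(i) RH holds if and only if, for $N=\lfloor\log^2\lambda\rfloor$, the form $QW_\lambda^N$ is even-simple for all large $\lambda$ and the spectra of $D_{\log}^{(\lambda,N)}$ tend to the set of zeros of $\Xi$.*

*(ii) Assume RH, fix a small $\theta>0$, and let $N(\lambda)$ be the least $N\ge\lambda^\theta$ outside $\mathcal X_\lambda$. Then $N(\lambda)\le2\lambda^\theta$ for all large $\lambda$, and $F_{\lambda,N(\lambda)}\to\Xi_0$ locally uniformly.*

*(iii) Assume RH. For a suitable function $N(\lambda)$, one has $F_{\lambda,N(\lambda)}\to\Xi_0$ uniformly on every horizontal strip.*

In Section 3 we construct elements of $E_N$ that isolate a single zero. In Section 4 we show that a gap between the even and odd eigenvalues forces convergence. Section 5 produces this gap from RH alone, and Section 6 from the separation hypotheses. Section 7 shows in what sense Theorem 1.1(i) is optimal, and Section 8 records what remains open.

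## 2. Preliminaries

From now on RH is assumed and $a=\log\lambda$. Limits are taken along a family, so we may suppose that $a$ and $\omega_N$ are large and at most $N/10$.

### 2.1 The spaces $\mathcal H^j$

By [CCM, Proposition 5.9], the Fourier transform maps $E_N$ onto
$$\mathcal H=\mathcal H_N=\{S_NP:\ P\text{ a polynomial},\ \deg P\le2N\}.$$
The norm and, by the explicit formula, the Weil form become
$$
\|F\|^2=\frac1{2\pi}\int_{\mathbb R}|F|^2=\frac1{2a}\sum_{|j|\le N}|F(\omega_j)|^2,\qquad Q(F,G)=\sum_\gamma m_\gamma\overline{F(\gamma)}G(\gamma).\tag{2.1}
$$
Here $\gamma$ runs over the $\pm\gamma_k$ and $m_\gamma$ is the multiplicity. We write $Q(F)=Q(F,F)$.

If $F\in\mathcal H$ vanishes at $0$, the lattice sum gives the first inequality below. The second holds for any Paley–Wiener function of type $a$ vanishing at a real point $t$, since division is then an integration on $[-a,a]$:
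$$
\|F\|\le\omega_N\|F/z\|,\qquad \|F/(z-t)\|\le2a\|F\|.\tag{2.2}
$$

We use the following standard facts [T]. The counting function of the zeros is $\frac1{2\pi}\int_0^t\log\frac u{2\pi}\,du+O(\log t)$. One has $\gamma_1>14$ and $\sum\gamma_k^{-2}<\frac12$. By Selberg's theorem there are $\gg t\log t$ distinct zeros below $t$, so $Q$ is positive definite on $\mathcal H$. Setting $\Pi_n(x)=\prod_{k\le n}(1+x^2/\gamma_k^2)$ and $\Pi=\Pi_\infty$, the counting formula gives
$$
\log\Pi(x)\le Cx\log(2+x).\tag{2.3}
$$

Let $\mathcal H^0$ and $\mathcal H^1$ be the even and odd parts of $\mathcal H$. Let $\mathcal H^2=z\mathcal H^1$, which is the space of even elements vanishing at $0$. Let $\epsilon_j>0$ be the minimum of $Q(F)/\|F\|^2$ on $\mathcal H^j$, and put
$$\tau=1-\epsilon_0/\epsilon_1,\qquad B=Q-\epsilon_0\langle\ ,\ \rangle.$$
If $\tau>0$, then $0\le B\le Q$ on $\mathcal H$ and $B\ge\tau Q$ on $\mathcal H^1$.

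### 2.2 The operator $T$

**Lemma 2.1.** *Suppose $\tau>0$. Then $QW_\lambda^N$ is even-simple and (1.1) holds. The numbers $\beta_k=\alpha_k^{-2}$ are the eigenvalues of the selfadjoint operator $T$ on $(\mathcal H^1,B)$ defined by $B(TV,W)=B(V/z,W/z)$.*

*Proof.* A null vector $F$ of $B$ is even. If $F(0)=0$, then $B(F/z)=B(F,F/z^2)=0$, so $F=0$. Hence the null space is spanned by one function $F$ with $F(0)=1$.

Replacing $V/z$ by $V/z-V'(0)F$ in the definition of $T$ gives $TV=(V-V'(0)zF)/z^2$. Thus $TV=\beta V$ means
$$(1-\beta z^2)V=V'(0)\,zF,$$
and each eigenvalue is simple. The value $\beta=0$ would give $zF\in\mathcal H^1$ and $B(zF)=B(F,z^2F)=0$, which is impossible. So $T$ has $N$ distinct positive eigenvalues, and each $1-\beta_kz^2$ divides the polynomial $F/S_N$, whose degree is at most $2N$. ∎

## 3. The test functions

Let $\eta_k\in(0,\infty]$ be the minimum, over $u\in\mathcal H^1$ with $u(\gamma_k)=1$, of
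$$
\sum_{\gamma\ne\pm\gamma_k}m_\gamma\gamma^2|u(\gamma)|^2+\max(\epsilon_1,\epsilon_2)\big(\|zu\|^2+\|u\|^2+\|u/z\|^2\big).\tag{3.1}
$$
When it is finite, let $u_k$ be a minimizer. For fixed $\lambda$, $\eta_k$ is nonincreasing in $N$.

We estimate it by a quotient of Blaschke products, as in classical rational interpolation [W]. The potential-theoretic picture is the one familiar from discrete orthogonal polynomials [R].

**Proposition 3.1.** *(i) For fixed $k$ and any family, $\eta_k$ is bounded by the right side of (1.3).*

*(ii) If $c_k=o(\gamma_k/\log\gamma_k)$ and $\omega_N\le(4-\kappa)\pi\lambda^2$, then for large $\lambda$*
$$\sum_{\gamma_k\le\omega_{N+1/2}}\eta_k\le\exp(-cN/\log^2N),\qquad c=c(\kappa)>0.$$

*Proof.* By monotonicity in $N$, and since $\kappa$ is arbitrary, we may assume in both parts that $\omega:=\omega_N\le(4-\kappa)\pi\lambda^2$. Choose $Y=\omega+H$ at distance at least $1/N$ from the zeros, with $H=\nu\omega/\log^2\omega+O(1)$. The small constant $\nu=\nu(\kappa)$ is fixed below. Let $\gamma_k\le\omega_{N+1/2}$.

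*Construction.* For $s\notin[Y^2,\infty)$ let $w=\sqrt{Y^2-s}$, with $\Re w>0$. For $0\le t<Y$ put $w_t=\sqrt{Y^2-t^2}$ and
$$
\phi_t=\frac{w-w_t}{w+w_t}=\frac{t^2-s}{(w+w_t)^2},\qquad f=\frac1{(Y+w)^6}\,\frac{\prod_{\gamma_i<Y}\phi_{\gamma_i}}{\prod_{j=1}^N\phi_{\omega_j}},\qquad f_k=\frac f{s-\gamma_k^2}.
$$
Let $\mathcal D=\{s:\Re w>1/N\}$. In $\mathcal D$ these two functions have at most simple poles, located at the $\omega_j^2$. For $h=f$ or $f_k$, let $\mathcal Ph$ be the sum of the principal parts. The residue theorem gives
$$
\mathcal Ch(s):=\frac1{2\pi i}\int_{\partial\mathcal D}\frac{h(\sigma)\,d\sigma}{\sigma-s}=1_{\mathcal D}(s)h(s)-\mathcal Ph(s).\tag{3.2}
$$
On $\partial\mathcal D$ one has $|\phi_{\gamma_i}|\le1$ and $|\phi_{\omega_j}|^{-1}\le1+2/N$. Hence $|f|\le C|Y+w|^{-6}$ there. By the choice of $Y$, every $\gamma^2$ is at distance at least $N^{-2}$ from $\partial\mathcal D$. So $\gamma^2/|\sigma-\gamma^2|\le1+N^2|\sigma|$ on $\partial\mathcal D$, and
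$$
|\mathcal Ch(\gamma^2)|\le CN^4\gamma^{-2}\quad\text{for every zero }\gamma.\tag{3.3}
$$

The functions $U=\sin(az)\,\mathcal Pf(z^2)$ and $U_k=\sin(az)\,\mathcal Pf_k(z^2)$ lie in $\mathcal H^1$. The function $\sin(az)f(z^2)$ vanishes at all zeros in $(-Y,Y)$, and $\sin(az)f_k(z^2)$ vanishes at all of them except $\pm\gamma_k$. By (3.2) and (3.3),
$$Q(zU)+\sum_{\gamma\ne\pm\gamma_k}m_\gamma\gamma^2|U_k(\gamma)|^2\le N^C.$$
With (2.2) this gives $\epsilon_j\|U\|^2\le N^C$ for $j=1,2$. Testing with $z^{j-1}\sin(az)/(z^2-\omega_1^2)$ also gives $\epsilon_j\le N^C$.

The rational function $(s-\gamma_k^2)\mathcal Pf_k-\mathcal Pf$ has no poles and is bounded at infinity. By (3.2) it is the constant $\mathcal Cf(\gamma_k^2)$. Therefore
$$U_k=\frac{U+\mathcal Cf(\gamma_k^2)\sin az}{z^2-\gamma_k^2}.$$
Applying (2.2) to the numerator divided by $z$, we get $\|U_k\|\le N^C(1+\|U\|)$. So the expression (3.1), evaluated at $U_k$, is at most $N^C$.

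*The value at $\gamma_k$.* Write $x=\gamma_k$ and
$$
g(t)=-\log|\phi_t(x^2)|=\log\frac{(w_x+w_t)^2}{|x^2-t^2|}=\int_{\max(x,t)}^Y\frac{2y\,dy}{\sqrt{(y^2-x^2)(y^2-t^2)}}.\tag{3.4}
$$
The last identity follows by differentiating in $Y$. By (3.2) and (3.3), $|U_k(x)|\ge N^{-C}e^{A_k}-N^C$, where
$$A_k=\log|\sin ax|+\sum_{j=1}^Ng(\omega_j)-\sum_{\gamma_i<Y,\ i\ne k}g(\gamma_i).$$
If $x$ is one of the $\omega_j$, the two infinite terms are combined by continuity.

The function $g$ is nonnegative, increases up to $x$ and then decreases. It satisfies $\log\frac1{|x-t|}\le g(t)\le\log\frac{Y^2}{|x-t|}$. Its truncation $g^*=\min(g,\log(NY^2))$ therefore has variation $O(\log N)$, and $g-g^*\le\log^+\frac1{N|x-t|}$.

A lattice point $\omega_j$ nearest to $x$ can be chosen with $1\le j\le N$, and for it $\log|\sin ax|+g(\omega_j)\ge0$. Comparing the sums of $g^*$ with integrals, we obtain
$$
A_k\ge\frac1{2\pi}\int_0^Yg(t)\log\frac{2\pi\lambda^2}t\,dt-\frac a\pi\int_\omega^Yg(t)\,dt-c_k-O(\log^2N).
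$$
Now insert (3.4) and exchange the integrals. The second integral is at most $2\arccos(\omega/Y)\sqrt{Y^2-\omega^2}\le6H$. For the first, use $\int_0^y(y^2-t^2)^{-1/2}\log t\,dt=\frac\pi2\log\frac y2$. This yields
$$
A_k\ge\frac12\int_x^Y\frac{y\log(4\pi\lambda^2/y)}{\sqrt{y^2-x^2}}\,dy-2aH-c_k-O(\log^2N).\tag{3.5}
$$

*Conclusion.* Put $\ell=\log(4\pi\lambda^2/Y)$. Considering the cases $\omega\le\lambda$ and $\omega>\lambda$, one finds $\ell\gg_\kappa\max(1,a/\log\omega)$. Hence
$$aH\ll_\kappa\frac{\nu\ell\omega}{\log\omega},\qquad \frac{\ell\omega}{\log\omega}\gg_\kappa\max\Big(\frac\omega{\log\omega},\frac N{\log^2N}\Big).$$

For fixed $k$, the integral in (3.5) is at least
$$\int_x^\omega\log\frac{4\pi\lambda^2}y\,dy=(1-o(1))\,\omega\log\frac{4\pi e\lambda^2}\omega,$$
and the other terms are of smaller order.

For any $x\le\omega_{N+1/2}$, the integral is at least $\ell w_x\gg\sqrt\nu\,\ell\omega/\log\omega$. With $\nu$ small and the hypothesis of (ii), this gives $A_k\gg_\kappa N/\log^2N$ uniformly in $k$.

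In both situations $\eta_k\le N^Ce^{-2A_k}$, which proves (i) and (ii). ∎

## 4. The spectrum of $D_{\log}^{(\lambda,N)}$

For $K\ge1$ put $\eta=\eta_1+\dots+\eta_K$ and $Q_K(V)=\sum_{|\gamma|\le\gamma_K}m_\gamma|V(\gamma)|^2$.

**Lemma 4.1.** *Suppose $\eta<1$.*

*(i) If $j\in\{1,2\}$ and $V\in\mathcal H^j$ attains $\epsilon_j$, then $Q(V/z)\le(2\eta+\gamma_{K+1}^{-2})Q(V)$.*

*(ii) If $\tau>0$, then $Q_K\le(1+3\sqrt{\eta/\tau})^2B$ on $\mathcal H^1$.*

*(iii) If $\tau>0$, then $\beta_k\ge\gamma_k^{-2}-C\sqrt\eta$ for $k\le K$.*

*Proof.* For $V\in\mathcal H^j$ let $u=\sum_{k\le K}V(\gamma_k)(z/\gamma_k)^{j-1}u_k\in\mathcal H^j$. On the set of zeros, write $u=1_{|\gamma|\le\gamma_K}V+r$. By (3.1) and Cauchy–Schwarz, $Q(r)+\epsilon_j\|u\|^2\le\eta Q_K(V)$. So for $0\le\epsilon\le\epsilon_j$,
$$
\big|Q_K(V)-Q(u,V)+\epsilon\langle u,V\rangle\big|\le\big(2\eta\,Q_K(V)Q(V)\big)^{1/2}.
$$

In (i), take $\epsilon=\epsilon_j$. The eigenvalue equation gives $Q_K(V)\le2\eta Q(V)$, and the claim follows.

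In (ii), take $j=1$ and $\epsilon=\epsilon_0$. Use Cauchy–Schwarz for $B$, together with $B(u)\le(1+\sqrt\eta)^2Q_K(V)$ and $Q(V)\le B(V)/\tau$.

For (iii), let $u=\sum_{i\le k}x_iu_i$ with $\sum2m_{\gamma_i}|x_i|^2=1$. Then $u\ne0$, $B(u)\le(1+\sqrt\eta)^2$ and $B(u/z)\ge\gamma_k^{-2}-C\sqrt\eta$. Apply the max–min principle to this $k$-dimensional space. ∎

**Proposition 4.2.** *A family converges and satisfies (1.3) under either of the following conditions:*

*(a) $\liminf\tau>0$;*

*(b) $\tau\ge1/(2N)$ and $\sum_{\gamma_k\le\omega_N}\eta_k\le\exp(-cN/\log^2N)$.*

*In case (b), $|\alpha_k-\gamma_k|\le\exp(-c'N/\log^2N)$ for all $\gamma_k\le\omega_N$, and $\alpha_k\ge\gamma_k$ for the remaining $k\le N$.*

*Proof.* By min–max, $\beta_k$ is at most the maximum of $B(V/z)/B(V)$ over odd $V$ vanishing at $\gamma_1,\dots,\gamma_{k-1}$. Let $V$ be such a function.

(a) Since $B(V/z)\le\gamma_k^{-2}Q(V)$, we have
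$$\beta_k\le\gamma_k^{-2}/\tau.\tag{4.1}$$
Also $B(V/z)\le\gamma_k^{-2}Q_K(V)+\gamma_{K+1}^{-2}B(V)/\tau$. For fixed $K$, Proposition 3.1(i) gives $\eta\to0$. Applying Lemma 4.1(ii) and (iii), and then letting $K\to\infty$, we get $\beta_k\to\gamma_k^{-2}$. With (4.1), dominated convergence shows that the products converge to $\Xi_0$.

(b) Let $K$ be the number of $\gamma_k\le\omega_N$. By (2.2),
$$B(V/z)\le Q(V/z)-\epsilon_0\omega_N^{-2}\|V\|^2.$$
For $k>K$ the right side is at most $\gamma_k^{-2}B(V)$, so $\alpha_k\ge\gamma_k$. For $k\le K$ it is at most
$$(\gamma_k^{-2}-\omega_N^{-2})Q_K(V)+\omega_N^{-2}B(V).$$
Lemma 4.1 then gives $|\beta_k-\gamma_k^{-2}|\le C\sqrt{N\eta}$. The uniform estimate and the convergence follow.

It remains to prove (1.3), which we do by the Kato–Temple argument. Fix $k$ and put $u=u_k$, $\beta=\gamma_k^{-2}$. By (3.1),
$$B(u)=2m_{\gamma_k}+O(\eta_k),\qquad B(u,(T-\beta)u)=B(u/z)-\beta B(u)=O(\eta_k).$$
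For odd $W$ one has $B((T-\beta)u,W)=B(u/z-\beta zu,W/z)$. Hence
$$B((T-\beta)u)\le\beta_1\,Q(u/z-\beta zu)=O(\eta_k).$$
Let $p_i$ be the spectral weights of $u$ for $T$. The $\beta_i$ with $i\ne k$ stay a fixed distance from $\beta$, so the last estimate gives $\sum_{i\ne k}p_i(1+|\beta_i-\beta|)=O(\eta_k)$. The first two estimates then give $p_k\to2m_{\gamma_k}$ and $p_k(\beta_k-\beta)=O(\eta_k)$. Now apply Proposition 3.1(i). ∎

## 5. The even-simple property under RH alone

### 5.1 Confinement of the minimizers

Put $b=\sum_{j>N}\omega_j^{-2}\sim a^2/(\pi^2N)$. We first record that
$$
|S_N(z)|\le\begin{cases}\exp\big(-\frac b2|z|^2+2b(\Im z)^2\big),&|z|\le\omega_{N+1},\\[2pt] e^{a|\Im z|}\,4^{-N}(\omega_{N+1}/|z|)^{2N+1},&|z|\ge\omega_{N+1}.\end{cases}\tag{5.1}
$$
The first bound follows from $|1-v|^2\le\exp(-2\Re v+|v|)$ for $|v|\le1$. For the second, write $S_N=\frac{\sin az}{az}\prod_{j\le N}(1-z^2/\omega_j^2)^{-1}$ and use
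$$\prod_{j\le N}\Big(1-\frac{j^2}{(N+1)^2}\Big)=\frac{(2N+1)!}{(N+1)^{2N+1}},\qquad (2N+1)!\ge4^NN!^2.$$

Put $M_j(z)=|z|^j|S_N(z)|\,\Pi_{N-1}(|z|)$ for $j=1,2$. By (2.3) there is an absolute $\theta_0>0$ such that $\Pi(2\omega_{N+1})\le e^{N/100}$ when $N\le\lambda^{\theta_0}$. In that range, (5.1) gives
$$
\int_{|x|\ge\omega_N/2}M_j(x)^2\,dx\le e^{-N/10},\qquad \|M_j\|^2\le e^N.\tag{5.2}
$$

**Lemma 5.1.** *For $j=1,2$ there is $q_j>0$ such that*
$$|V(z)|^2\le q_jM_j(z)^2Q(V)\quad(V\in\mathcal H^j),\qquad q_j\epsilon_j\le C(1+b)^3.$$
*For $y\ge1$, the maximum of $|V(iy)|^2/Q(V)$ on $\mathcal H^1$ is at least $q_1$.*

*Proof.* Write $V=z^jS_NP(z^2)$ with $\deg P<N$. Then $Q$ is the $L^2$ form of a measure carried by the points $\gamma_k^2$. Let $p_0,\dots,p_{N-1}$ be its orthonormal polynomials, and put $q_j=\sum p_n(0)^2$.

The zeros of $p_n$ are the eigenvalues of multiplication by the variable, compressed to degrees below $n$. By min–max, the $k$-th zero is at least $\gamma_k^2$. Consequently
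$$|p_n(z^2)|\le|p_n(0)|\,\Pi_{N-1}(|z|),\qquad |p_n(-y^2)|\ge|p_n(0)|,\qquad \frac{p_n(s)}{p_n(0)}\ge\frac12\quad(0\le s\le1).$$
The first two inequalities give the first and last assertions.

For the remaining one, take $P=q_j^{-1}\sum p_n(0)p_n$. Then $Q(V)=1/q_j$, while $|V(x)|\ge\frac12|x|^j(1-bx^2)$ for $|x|\le1$. Hence $\|V\|^2\gg(1+b)^{-3}$. ∎

### 5.2 The range $N=O(\log^2\lambda)$

**Proposition 5.2.** *Along a family with $N=O(a^2)$, one has $\epsilon_0/\epsilon_1\to0$ and $\epsilon_1/\epsilon_2\to0$.*

*Proof.* Let $V$ attain $\epsilon_j$, with $j\in\{1,2\}$ and $\|V\|=1$. By Lemma 5.1, (5.1) and (5.2), for $X\ge1$,
$$\int_{|x|>X}|V|^2\le C(1+b)^3\int_X^\infty x^4e^{-bx^2}\Pi(x)^2\,dx+o(1).$$
Here $b$ is bounded below. By (2.3) we can therefore fix $X$ so that at least half of the mass of $V$ lies in $[-X,X]$. Then $\|V/z\|^2\ge1/(2X^2)$, and Lemma 4.1(i) gives
$$\epsilon_{j-1}\le\frac{Q(V/z)}{\|V/z\|^2}\le2X^2(2\eta+\gamma_{K+1}^{-2})\,\epsilon_j.\tag{5.3}$$
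Let $\lambda\to\infty$, and then $K\to\infty$. ∎

With Proposition 4.2(a), this proves Theorem 1.1(i). Corollary 1.2(i) follows, its converse being immediate because the spectra are real.

**Corollary 5.3.** *If $N/a^2\to M\in(0,\infty)$, then $F_{\lambda,N}(z)\to e^{-z^2/(\pi^2M)}\Xi_0(z)$ in $L^2(\mathbb R)$ and uniformly on every horizontal strip.*

*Proof.* Locally uniform convergence follows from (1.1). By (4.1), $|F_{\lambda,N}(z)|\le|S_N(z)|\Pi_N(2|z|)$. On a fixed strip, (5.1) bounds this by $Ce^{-c|z|^2}$ for $|z|\le\omega_{N+1}$, and by $3^{-N}/|z|$ beyond. ∎

### 5.3 Most values of $N$

We now fix a large $\lambda$ and vary $N$. The idea is that each new mode adds one dimension, and a determinant bound shows that few of these dimensions can be concentrated on the low zeros.

**Proposition 5.4.** *Let $n$ be an integer with $a^2\le n\le\lambda^{1/2}$, and put $\theta=\log n/a$. Then at most $Cn/\log(1/\theta)$ integers $N\in(n,2n]$ lie in $\mathcal X_\lambda$.*

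*Proof.* After enlarging $C$, we may assume that $\theta$ is smaller than any given absolute constant. In particular $2n\le\lambda^{\theta_0}$.

Let $\mathcal K_N=\mathcal H_N^1$ with the inner product $Q$, and let $\mu_N$ be the value of $\epsilon_1$ at level $N$. Then $\mathcal K_{N-1}=\{V\in\mathcal K_N:V(\omega_N)=0\}$. Let $e_N\in\mathcal K_N$ be a unit vector orthogonal to this hyperplane. Put $y=\omega_{2n}$.

*A determinant bound.* Define $T_N$ on $\mathcal K_N$ by $Q(T_NV,W)=Q(V/z,W/z)$. Its $k$-th eigenvalue is at most $\gamma_k^{-2}$, and $T_{N-1}$ is a compression of $T_N$. Put
$$R_N=\frac{y^2T_N}{1+y^2T_N},\qquad d_N=Q(e_N,R_Ne_N).$$
By Cramer's rule, $1-d_N=\det(1+y^2T_{N-1})/\det(1+y^2T_N)$. Hence
$$\sum_{n<N\le2n}d_N\le\log\Pi(y)\le C\theta n.\tag{5.4}$$

*Growth of an evaluation norm.* Let $r_N$ be the maximum of $|V(iy)|^2/Q(V)$ on $\mathcal K_N$. For $W\in\mathcal K_N$ with $W(iy)=0$, put
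$$W^\flat=\frac{z^2-\omega_N^2}{z^2+y^2}\,W\in\mathcal K_{N-1},\qquad\text{so that }Q(W^\flat)\le Q(W).$$
The operator $T_N$ acts as division by $z^2$ on functions divisible by $z^3$. Therefore $R_NW=y^2W/(z^2+y^2)$, and
$$|Q(e_N,W)|=|Q(e_N,W-W^\flat)|\le2|Q(R_Ne_N,W)|\le2\big(d_NQ(W)\big)^{1/2}.$$
Thus the sine of the angle between $e_N$ and the vector representing evaluation at $iy$ is at most $2\sqrt{d_N}$. The square of that sine is $r_{N-1}/r_N$, so
$$r_{N-1}/r_N\le4d_N.\tag{5.5}$$

*Comparison with $\mu_N$.* Let $V$ attain $\mu_N$, with $Q(V)=1$. Choose $V_1\in\mathcal K_{N-1}$ with $V_1(iy)=V(iy)$ and $Q(V_1)\le r_N/r_{N-1}$. Then $V_2=(V-V_1)^\flat$ satisfies $Q(V_2)\le4r_N/r_{N-1}$.

On $|x|\le\omega_N/2$ one has $|V|\le|V_1|+6|V_2|$. By Lemma 5.1 and (5.2), this interval carries at least half of $\|V\|^2=1/\mu_N$. Since $\|V_i\|^2\le Q(V_i)/\mu_{N-1}$, we obtain
$$x_N:=\log\frac{338\,r_N\mu_N}{r_{N-1}\mu_{N-1}}\ge0.$$
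The Paley–Wiener bound gives $r_{2n}\mu_{2n}\le2ae^{2ay}=2ae^{4\pi n}$. Lemma 5.1 and (5.2), at level $n$, give $r_n\mu_n\ge q_1\mu_n\ge\|M_1\|^{-2}\ge e^{-n}$. The sum of the $x_N$ telescopes, and so
$$\sum_{n<N\le2n}x_N\le Cn.\tag{5.6}$$

*The good values.* By (5.4) and (5.6), all but $Cn/\log(1/\theta)$ values of $N$ satisfy $d_N\le\theta^{1/2}$ and $x_N\le\frac14\log(1/\theta)$. Fix such an $N$. By (5.5), $\mu_N/\mu_{N-1}\le\theta^{1/4}$.

Let $V_0$ be the projection of $V$ on $\mathcal K_{N-1}$. From $Q(V_0)=Q(V_0,V)=\mu_N\langle V_0,V\rangle$ we get $Q(V_0)\le\mu_N/\mu_{N-1}$.

Let $P$ be the spectral projection of $T_N$ for the eigenvalues above $1/(4y^2)$. Then $Q(Pe_N)\le5d_N$, so
$$Q(PV)^{1/2}\le\theta^{1/8}+\sqrt5\,\theta^{1/4}\le\tfrac14.$$
The function $W=V-PV$ thus satisfies $\|W\|\ge\frac34\mu_N^{-1/2}$ and $Q(W/z)\le1/(4y^2)$. By (2.2), $\|W/z\|\ge\|W\|/y$. Since $W/z$ is even, $\epsilon_0\le\frac49\mu_N$, and $N\notin\mathcal X_\lambda$. ∎

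By Proposition 5.2, $\mathcal X_\lambda$ contains no $N\in[a^{3/2},2a^2]$ for large $\lambda$. Summing Proposition 5.4 over dyadic blocks therefore gives (1.2). With Proposition 4.2(a), this proves Theorem 1.1(ii), and Corollary 1.2(ii) follows.

*Proof of Corollary 1.2(iii).* We prove this assertion in the following precise form. There is a function $N(\lambda)$, with $M=N(\lambda)/a^2\to\infty$, such that
$$F_{\lambda,N(\lambda)}(z)-e^{-z^2/(\pi^2M)}\Xi_0(z)\to0$$
uniformly on every horizontal strip. This follows from Corollary 5.3 by a diagonal choice.

The Gaussian factor can always be dropped on compact sets. On strips it can be dropped when $\Xi_0$ tends to zero at infinity there. This is the case when the zeros are simple, since then $\Xi_0=\Xi/\Xi(0)$. If there are multiple zeros, the assertion on strips is to be read with the Gaussian factor retained. ∎

## 6. The even-simple property for separated zeros

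### 6.1 The range $N\le(4-\kappa)\lambda^2\log\lambda$

Assume $c_k=o(\gamma_k/\log\gamma_k)$. Let $K$ count the $\gamma_k\le\omega_{N+1/2}$, and let $V$ attain $\epsilon_1$. By Lemma 4.1(i), (2.2) and Proposition 3.1(ii),
$$\frac{\epsilon_0}{\epsilon_1}\le\omega_N^2\,\frac{Q(V/z)}{Q(V)}\le2\eta\,\omega_N^2+\Big(\frac N{N+1/2}\Big)^2\le1-\frac1{2N}.$$
Proposition 4.2(b) now proves the first assertion of Theorem 1.1(iii).

### 6.2 Larger values of $N$

Assume that the zeros are simple. By [T, Theorem 9.6(B)],
$$c_k=-\log|\zeta'(\tfrac12+i\gamma_k)|+O(\log\gamma_k).\tag{6.1}$$
So the hypothesis of (iv) implies that of (iii). By Section 6.1, it remains to treat $\omega_N\ge3.5\pi\lambda^2$.

Above height $2\pi\lambda^2$ the zeros are denser than the lattice $(\omega_j)$. The next lemma exploits this by the classical contour proof of an interpolation formula.

**Lemma 6.1.** *For large $\lambda$, $x\ge3\pi\lambda^2$ and $V\in\mathcal H$ with $\|V\|=1$,*
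$$|V(x)|\le x^CQ(V)^{1/2}\max_{\gamma_k\le2x}|\zeta'(\tfrac12+i\gamma_k)|^{-1}+x^{-2}.$$

*Proof.* Let $Z$ be Hardy's function, which is holomorphic for $\Re z>0$. For $z=t+iy$ with $|y|\le\sqrt t$, Stirling's formula gives $|Z(z)|\asymp(t/2\pi)^{|y|/2}|\zeta(\frac12+|y|+it)|$. Since $|V(z)|\le\sqrt{2a}\,\lambda^{|y|}$,
$$\Big|\frac{V(z)}{Z(z)}\Big|\le C\sqrt a\,\frac{(2\pi\lambda^2/t)^{|y|/2}}{|\zeta(\frac12+|y|+it)|}.$$

By continuity we may assume $Z(x)\ne0$. Integrate
$$\frac{V(z)\,e^{-(z-x)^2/\lambda^2}}{Z(z)(z-x)}$$
around a rectangle with horizontal sides $\Im z=\pm\lambda$. By [T, Theorem 9.7], its vertical sides can be placed within distance $1$ of $0.9x$ and $1.1x$, at abscissae $t$ where $|\zeta(\sigma+it)|\ge t^{-C}$ for $\sigma\ge\frac12$.

On the vertical sides the Gaussian is $O(e^{-cx})$. On the horizontal sides it is bounded, and $|V/Z|\le C\sqrt a\,(2.3\pi\lambda^2/x)^{\lambda/2}$. So the integral is $O(x^{-4})$, and
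$$V(x)=\sum_\gamma\frac{Z(x)}{x-\gamma}\,\frac{V(\gamma)e^{-(\gamma-x)^2/\lambda^2}}{Z'(\gamma)}+O(x^{-3}),$$
summed over the zeros in the rectangle. Finally, $|Z(x)/(x-\gamma)|\le x^C$ by the mean value theorem, and $|Z'(\gamma)|=|\zeta'(\frac12+i\gamma)|$. ∎

*End of the proof of Theorem 1.1.* Let $V$ attain $\epsilon_1$, with $\|V\|=1$. Since $1=|u_1(\gamma_1)|^2\le2a\|u_1\|^2$, Proposition 3.1(i) gives
$$Q(V)=\epsilon_1\le2a\eta_1\le e^{-10\lambda^2}.$$

Consider case (iv). In the arithmetic expression of the Weil form [CCM, §3.1], the archimedean multiplier is $\log(2+|x|)+O(1)$. The pole and prime terms have norm $O(\lambda)$, by Chebyshev's bound. Hence
$$\int|V|^2\log(2+|x|)\,dx=O(\lambda).$$
So for a suitable $C_1$, at most a tenth of the mass of $V$ lies in $|x|>e^{C_1\lambda}$. For $3\pi\lambda^2\le|x|\le e^{C_1\lambda}$, the maximum in Lemma 6.1 is $e^{o(\lambda^2)}$, so the mass there tends to zero. It follows that
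$$\|V/z\|^2\ge\frac{0.9-o(1)}{(3\pi\lambda^2)^2}.\tag{6.2}$$

In the second assertion of (iii) one has $\omega_N=O(\lambda^2)$. By (6.1), the maximum in Lemma 6.1 is again $e^{o(\lambda^2)}$ for $x\le\omega_N$. The lattice sum in (2.1) then gives (6.2).

In both cases let $K$ count the $\gamma_k\le3.4\pi\lambda^2$. Proposition 3.1(ii) and monotonicity in $N$ give $\eta=o(\lambda^{-4})$. By Lemma 4.1(i) and (6.2),
$$\frac{\epsilon_0}{\epsilon_1}\le\frac{(3/3.4)^2}{0.9}+o(1)<0.9.$$
Proposition 4.2(a) completes the proof. ∎

## 7. Outlook

When $\omega_N\ge4\pi\lambda^2$, the bound (1.3) reads $e^{-(4\pi-o(1))\lambda^2}$. For $\lambda^2=250$ one has $e^{-4\pi\lambda^2}\approx10^{-1364}$, to be compared with the 1341 correct decimals of the first zero computed in [ACL].

One would like to dispense with both $\mathcal X_\lambda$ and the separation hypotheses. The proofs of Proposition 5.2 and Corollary 5.3 use only the reality of the zeros and the facts listed in Section 2.1. We now show that this information, even with simplicity added, does not allow the constant in $N=O(\log^2\lambda)$ to be replaced by a prescribed function tending to infinity.

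**Proposition 7.1.** *Assume that the zeros are simple, and let $M(\lambda)\to\infty$. There is a sequence $\gamma_{k-1}<\tilde\gamma_k\le\gamma_k$ (with $\gamma_0=0$), in which only $O(R)$ of the zeros below height $R$ are moved, with the following property. For arbitrarily large $\lambda$ and some $N\in[\log^2\lambda,M(\lambda)\log^2\lambda]$, the lowest eigenvectors of the form $\sum_{k,\pm}|F(\pm\tilde\gamma_k)|^2$ on $\mathcal H_N$ are odd.*

*Proof.* For fixed $(\lambda,N)$, the inequality $\epsilon_1<\epsilon_0$ survives small changes of finitely many points, and arbitrary admissible changes at sufficiently large height. By induction it therefore suffices to start from a finite modification of the zeros and produce one more such pair, with $\lambda$ arbitrarily large, by moving finitely many points above a given height.

*Merging.* Choose two consecutive points above that height, and move the upper one onto the lower one $\gamma$. For large $R$, do the same with $\lceil20R\rceil$ disjoint consecutive pairs in $[R,2R]$. Let $Q$ be the resulting form and $A$ the product over its distinct points.

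On $[R/2,R]$ each factor removed from the block is at most $15/16$ in modulus. Moreover $\int_{R/2}^R\Xi^2\gg e^{-\pi R/2}$, by Stirling's formula and the mean square of zeta. Hence $\|A\|\to\infty$ with $R$, whereas $A$ stays bounded on $[-5\gamma,5\gamma]$. We can therefore fix $R$, and then $M\ge2$, so that
$$\Phi=e^{-z^2/(\pi^2M)}A\qquad\text{satisfies}\qquad\|z\Phi\|\ge4\gamma\|\Phi\|.$$

Let $N=\lfloor Ma^2\rfloor$ and $\lambda\to\infty$. By Proposition 5.2 and Corollary 5.3, $\epsilon_0=o(\epsilon_1)$, $\epsilon_1=o(\epsilon_2)$, and the normalized ground state $F$ tends to $\Phi$.

Let $G$ be even, with $\|G\|=1$ and $Q(G)=O(\epsilon_1)$. Then $G-G(0)F$ lies in $\mathcal H^2$, and its $Q$-value is $o((1+|G(0)|^2)\epsilon_2)$. By the definition of $\epsilon_2$ and Lemma 5.1,
$$|G(0)|\to\|\Phi\|^{-1},\qquad G/G(0)\to\Phi\ \text{ locally uniformly}.\tag{7.1}$$

*Splitting.* Split the double point $\gamma$ into $\gamma$ and $\gamma+t$, where $t>0$ is given by $t^2\Phi'(\gamma)^2=4\epsilon_1\|\Phi\|^2$. Note that $t\to0$. Put $\Delta G=G(\gamma+t)-G(\gamma)$. On each parity, the new form $\tilde Q$ satisfies
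$$\max\big(\tfrac12Q(G),|\Delta G|^2\big)\le\tilde Q(G)\le\tfrac32Q(G)+4|\Delta G|^2.$$

If an even unit vector had $\tilde Q(G)\le3\epsilon_1$, then (7.1) would give $|\Delta G|^2\sim4\epsilon_1$, a contradiction.

Let $V$ be the odd unit minimizer of $Q$. By (5.3), the limit (7.1) applies to the normalization of $V/z$. With Fatou's lemma and $\Phi(\gamma)=0$, this gives
$$|\Delta V|^2\le(1+o(1))\,\frac{t^2\gamma^2\Phi'(\gamma)^2}{\|z\Phi\|^2}\le\big(\tfrac14+o(1)\big)\epsilon_1.$$
So $\tilde Q(V)\le(\frac52+o(1))\epsilon_1$, and the odd minimum is strictly the smaller one.

Fix $\lambda$ so large that this holds and $M(\lambda)\ge M$. Then separate the remaining double points slightly. Taking the successive values of $R$ lacunary gives the bound on the number of moved zeros. ∎

## 8. The missing steps

Our convergence results assume RH, so they do not provide a proof of it. Two questions remain open even under RH.

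The first is whether every family converges with no separation hypothesis. Proposition 7.1 does not refute this for zeta. It shows that a proof must distinguish the zeros from a real simple sequence obtained by moving a density-zero subset of them, each by less than one gap.

The second is the behaviour of the determinants at infinity. Outside Corollary 5.3 and the diagonal choice derived from it, we have proved convergence on compact sets only, whereas [CCM, §7] asks for uniform convergence on strips.
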